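\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\dq}{/\!\!/}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sup-norms on the Siegel modular space: a short proof]
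{The sup-norm problem on the Siegel modular space\\ of rank two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an $L^2$-normalized Hecke Maa{\ss} form for $\Sp_4(\Z)$, and let
$\lambda$ be its Laplace eigenvalue. We give a short proof of the theorem of
Blomer and Pohl that $F\ll(1+\lambda)^{1-\delta}$ on compact sets, with
$\delta=1/700$. It needs no oscillatory integrals, no spectral decomposition and
no multiplication formulae for double cosets.
\end{abstract}

\maketitle

\section{Introduction}

How large can an $L^2$-normalized eigenfunction on a Riemannian manifold be at a
single point? Suppose that $X$ is a locally symmetric space of rank $r$, and that
$F\in L^2(X)$ is a normalized eigenfunction of all invariant differential
operators, with Laplace eigenvalue $\lambda_F$. A local argument of Sarnak
\cite{Sa} gives
\begin{equation}\label{local}
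 \|F|_\Omega\|_\infty\ll_\Omega(1+\lambda_F)^{(\dim X-r)/4}
\end{equation}
for compact $\Omega\subseteq X$. When $X$ is arithmetic and $F$ is also a Hecke
eigenfunction, one tries to lower the exponent. Iwaniec and Sarnak \cite{IS} did
so for hyperbolic surfaces by the amplification method.

We are concerned with
\[
 G:=\Sp_4(\R),\qquad \Gamma:=\Sp_4(\Z),\qquad X:=\Gamma\backslash\mc H,
\]
where $\mc H$ is the Siegel upper half space of rank $2$. Here $\dim X=6$, and
the exponent in \eqref{local} is $1$. Blomer and Pohl \cite[Theorem~1]{BP}
obtained a power saving for this space, the first in higher rank. Afterwards
Blomer and Maga \cite{BM} treated ${\rm PGL}_n$, and Marshall \cite{Ma} treated a
large class of quasi-split groups. This class contains $\Sp_4$, so that \cite{Ma}
provides a second proof. Our purpose is to prove the theorem of Blomer and Pohl,
in the following form, by simpler means.

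\begin{theorem}\label{main}
Let $F\in L^2(\Gamma\backslash\mc H)$ be an $L^2$-normalized eigenfunction of the
$G$-invariant differential operators on $\mc H$ and of the Hecke operators
$T(p)$, $p$ prime. Then every compact set $\Omega\subseteq\Gamma\backslash\mc H$
satisfies
\[
 \|F|_\Omega\|_\infty\ll_\Omega(1+\lambda_F)^{1-\delta},\qquad \delta=1/700.
\]
\end{theorem}

\begin{remarks}
\begin{enumerate}[(1)]
\item As in \cite{BP}, the form $F$ need not be cuspidal or tempered, and no
bound towards the Ramanujan conjecture is used. Of the Hecke algebra we require
only the operators $T(p)$.
\item The value reported in \cite{BP} is $\delta>10^{-6}$. We have chosen the
shortest argument at each step, at some cost in the exponent.
\item Blomer and Pohl also prove an auxiliary bound for spherical functions on
arbitrary semisimple groups \cite[Theorem~2]{BP}, and they remark on a refinement
of their sup-norm bound near the walls of the Weyl chambers. We neither use nor
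reprove these statements.
\end{enumerate}
\end{remarks}

The proof follows the plan of \cite{IS}, which calls for a test function, an
amplifier and a counting argument. We explain what changes in each of them, and
what is borrowed.

The test function must decay away from the maximal compact subgroup $K$. In both
\cite{BP} and \cite{Ma} this comes from the uniform bound for spherical functions
just mentioned (see also \cite{MT}), whose proof is a stationary phase analysis
building on \cite{DKV}. Estimates of this kind remain central in recent work such
as \cite{BHMM}. For $\Sp_4(\R)$ they can be avoided. If a $K$-invariant function
on $\mc H$ with controlled gradient is large at one point, then it is large on a
tube around the $K$-orbit of that point, and the $L^2$-norm limits this. The
comparison gives a power saving because every non-trivial $K$-orbit has dimension
at least $3$, which exceeds the rank. A similar principle underlies Strauss's
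decay lemma for radial functions on $\R^n$ \cite{St}. The test function itself
has the same shape as in \cite{BP,Ma}. Like Marshall, we use a pre-trace
inequality, which makes Eisenstein series and the unitary dual unnecessary.

The amplifier of \cite{BP} involves $T(p)$, $T(p^2)$ and $T(p^4)$, and their
squares are decomposed into double cosets by means of tables of structure
constants. We return to the dichotomy of \cite{IS} and use either $T(p)$ or
$T(p)^2-\deg T(p)$. Products of these operators are sums over chains of lattices,
and we leave them in this form.

For the counting problem, \cite{BP} estimates the number of integral points near
an intersection of four quadrics in eight variables. We use two later ideas
instead. The first, due to Blomer and Maga \cite{BM}, is to exchange the real
quadratic form attached to a point of $\mc H$ for a rational one. Here this takes
a single application of Dirichlet's approximation theorem, a tool that \cite{BP}
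applies to binary polynomials. The second, due to Marshall \cite{Ma}, is to count
cosets one prime at a time, after discarding a few primes that depend on the
point. He does this with algebraic subgroups and Bruhat--Tits buildings. We only
have to count lines and planes in $\F_p^4$.

\section{Spherical functions}

\subsection{The spherical transform}
Let $J:=\left(\begin{smallmatrix}&I_2\\-I_2&\end{smallmatrix}\right)$, so that
$G=\{x\mid x^\top Jx=J\}$, and let $K:=G\cap{\rm O}(4)$. We regard functions on
$\mc H=G/K$ as functions on $G$. The space
\[
 \mf a:=\{\diag(t_1,t_2,-t_1,-t_2)\mid t_1,t_2\in\R\}
\]
and its dual carry the norms given by the Killing form. The positive roots are
$t_1\pm t_2$, $2t_1$, $2t_2$, each with multiplicity one. We write $\varrho$ for
their half-sum, $\mf a^+$ for the positive chamber and $W$ for the Weyl group,
which has order $8$. The Cartan projection $C(x)\in\overline{\mf a^+}$ and the
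Iwasawa projection $H(x)\in\mf a$ are defined by $x\in K\exp(C(x))K$ and
$x\in K\exp(H(x))N$. For $\lambda\in\mf a^*_\C$ and a bi-$K$-invariant function
$f\in C_c^\infty(G\dq K)$ put
\begin{equation}\label{spherical}
 \varphi_\lambda(x):=\int_K e^{(i\lambda-\varrho)(H(xk))}\,dk,\qquad
 \wt f(\lambda):=\int_G f(x)\varphi_{-\lambda}(x)\,dx.
\end{equation}
Since $-1\in W$, we have $f(x^{-1})=f(x)$ and
$\varphi_{-\lambda}=\varphi_\lambda$. In particular, $\varphi_\lambda$ is real
for $\lambda\in\mf a^*$.

We use three groups of textbook facts.

\begin{enumerate}[(a)]
\item \emph{Polar coordinates} \cite[Ch.~I, Theorem~5.8]{He}. With Lebesgue
measure suitably normalized, a bi-$K$-invariant function $f$ satisfies
\begin{equation}\label{polar}
 \|f\|_2^2=\int_{\mf a^+}|f(\exp Y)|^2\prod_{\alpha>0}\sinh\alpha(Y)\,dY.
\end{equation}

\item \emph{The Paley--Wiener, inversion and Plancherel theorems}
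\cite[Ch.~IV, \S7]{He}. The map $f\mapsto\wt f$ turns convolutions into products.
It sends the functions in $C_c^\infty(G\dq K)$ supported in $\|C(x)\|\leq1$
bijectively to the Fourier transforms of the smooth $W$-invariant functions
supported in the unit ball of $\mf a$. For all $f\in C_c^\infty(G\dq K)$,
\begin{equation}\label{inversion}
 f(x)=\int_{\mf a^*}\wt f(\lambda)\varphi_\lambda(x)\beta(\lambda)\,d\lambda,
 \qquad
 \|f\|_2^2=\int_{\mf a^*}|\wt f(\lambda)|^2\beta(\lambda)\,d\lambda,
\end{equation}
where the Plancherel density satisfies
$0\leq\beta(\lambda)\ll(1+\|\lambda\|)^4$.

\item \emph{Spectral parameters} \cite[Ch.~IV, \S\S2, 4 and 8]{He}. An
eigenfunction $F$ of the invariant differential operators has a parameter
$\mu\in\mf a^*_\C$ with $\lambda_F=\|\varrho\|^2+\langle\mu,\mu\rangle$ and
\begin{equation}\label{mean}
 \int_K F(xky)\,dk=F(x)\varphi_\mu(y)\qquad(x,y\in G).
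\end{equation}
If $\varphi_\mu$ is bounded, then $\|\Ima\mu\|\leq\|\varrho\|$.
\end{enumerate}

From now on $F$ is as in Theorem~\ref{main}, and $\tau:=(1+\lambda_F)^{1/2}$. By
\eqref{mean} we have
$\varphi_\mu(y)=\int_{\Gamma\backslash G}F(xy)\overline{F(x)}\,dx$, so
$\varphi_\mu$ is bounded. Since
$\lambda_F=\|\varrho\|^2+\|\Rea\mu\|^2-\|\Ima\mu\|^2$, it follows that
\begin{equation}\label{mu}
 \|\Ima\mu\|\leq\|\varrho\|,\qquad \|\Rea\mu\|\leq\tau.
\end{equation}

\subsection{Choice of test function}

\begin{prop}\label{kernel}
There is a real function $\kappa\in C_c^\infty(G\dq K)$, supported in
$\|C(x)\|\leq 1$, such that $|\wt\kappa(\mu)|\geq1/2$ and $f:=\kappa*\kappa$
satisfies
\[
 f(x)\ll\tau^4\bigl(1+\tau\|C(x)\|^3\bigr)^{-1/5}
\]
with an absolute implied constant.
\end{prop}

\begin{proof}
Fix a smooth function $\chi\geq0$ on $\mf a$ with integral $1$ whose Fourier
transform $\psi$ is non-negative on $\mf a^*$, for instance the convolution
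square of an even bump function. We take its support to lie in the unit ball, and
so close to $0$ that $|\psi(\lambda+i\eta)-\psi(\lambda)|\leq1/16$ for all
$\lambda,\eta\in\mf a^*$ with $\|\eta\|\leq\|\varrho\|$. By (b) we may define
$\kappa$ through
\[
 \wt\kappa(\lambda):=\sum_{w\in W}\psi(w\lambda-\Rea\mu),
\]
and $\kappa$ is real by \eqref{inversion}. We have
$\wt\kappa(\Rea\mu)\geq\psi(0)=1$, so \eqref{mu} gives
$|\wt\kappa(\mu)|\geq1-8/16$.

The support of $f$ lies in a fixed compact set. For bounded $Y\in\mf a$ and
$\lambda\in\mf a^*$, a trivial estimate in \eqref{spherical} shows that
$\varphi_\lambda(\exp Y)\ll1$ and
$\nabla_Y\varphi_\lambda(\exp Y)\ll1+\|\lambda\|$. We insert
$\wt f=\wt\kappa^2$ into \eqref{inversion} and obtain from \eqref{mu} and the
rapid decay of $\psi$ that
\begin{equation}\label{three}
 f(\exp Y)\ll\tau^4,\qquad \nabla_Yf(\exp Y)\ll\tau^5,\qquad \|f\|_2^2\ll\tau^4.
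\end{equation}

Let $Y=C(x)$ and write $|f(x)|=\theta\tau^4$, so that $\theta\ll1$. By the
gradient bound, $|f(\exp(Y+Z))|\geq\theta\tau^4/2$ whenever
$\|Z\|\leq\eps:=c\theta/\tau$, where $c>0$ is a small absolute constant. Any two
positive roots are linearly independent. Hence, if $\alpha_0$ is a positive root
with $\alpha_0(Y)$ minimal, the other three satisfy $\alpha(Y)\gg\|Y\|$. For
$Z\in\mf a^+$ we therefore have
$\prod_{\alpha>0}\sinh\alpha(Y+Z)\gg\|Y\|^3\alpha_0(Z)$. Now \eqref{polar} and
\eqref{three} yield
\[
 \tau^4\gg\theta^2\tau^8\|Y\|^3\int_{Z\in\mf a^+,\ \|Z\|\leq\eps}\alpha_0(Z)\,dZ
 \gg\theta^2\tau^8\|Y\|^3\eps^3\gg\theta^5\tau^5\|Y\|^3.
\]
Thus $\theta^5(1+\tau\|Y\|^3)\ll1$, as claimed.
\end{proof}

\section{Hecke operators}\label{hecke}

For a $4\times4$ matrix $R$ we write $R(u,v):=u^\top Rv$. For $m\in\N$ let
\[
 S(m):=\{\gamma\in{\rm Mat}_4(\Z)\mid\gamma^\top J\gamma=mJ\},
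\]
and put $\wt\gamma:=m^{-1/2}\gamma\in G$ for $\gamma\in S(m)$. We identify the
coset $\gamma\Gamma$ with the lattice $\gamma\Z^4$ and say that this lattice has
\emph{level} $m$. A unimodular alternating form over $\Z$ has a symplectic basis,
so the lattices of level $m$ are precisely the sublattices of $\Z^4$ of index
$m^2$ on which $J$ is divisible by $m$.

A \emph{$p$-step} leads from a lattice $\Lambda=\gamma\Z^4$ of level $m$ to a
sublattice of level $mp$, that is, to $\gamma\alpha\Z^4$ with $\alpha\in S(p)$.
Since $p\alpha^{-1}=J^{-1}\alpha^\top J$ is integral, such a sublattice contains
$p\Lambda$. The $p$-steps from $\Lambda$ therefore correspond to the planes in
$\Lambda/p\Lambda\cong\F_p^4$ that are Lagrangian for $m^{-1}J$. Every line
($1$-dimensional subspace) lies in $p+1$ Lagrangian planes, and every plane
contains $p+1$ lines. So there are as many $p$-steps as lines, namely
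\[
 d_p:=p^3+p^2+p+1.
\]
A \emph{walk} is a finite succession of steps. It starts at $\Z^4$ unless we say
otherwise. For a walk $\omega$ we denote its last lattice by
$\Lambda_\omega=\gamma_\omega\Z^4$, where $\gamma_\omega\in S(m)$ and $m$ is the
level.

The Hecke operator
\[
 T(p)\phi(x):=\sum_{\alpha\in S(p)/\Gamma}\phi(\wt\alpha^{-1}x)
\]
is self-adjoint on $L^2(\Gamma\backslash\mc H)$, so the eigenvalue $\lambda(p)$
of $F$ is real. (The substitution $\alpha\mapsto p\alpha^{-1}$ gives the usual
formula with cosets $\Gamma\backslash S(p)$.) Directly from the definition,
$T(p_1)\cdots T(p_n)\phi(x)$ is the sum of $\phi(\wt\gamma_\omega^{-1}x)$ over
the walks $\omega$ that consist of a $p_1$-step, then a $p_2$-step, and so on.

Call a walk of $p$-steps starting at $\Lambda$ \emph{primitive} if its last
lattice is not contained in $p\Lambda$. Every walk of length $1$ is primitive. A
walk of length $2$ is imprimitive exactly when it ends at $p\Lambda$, and each
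first step has one such continuation. Hence
\begin{equation}\label{primitive}
 \sum_{\substack{\omega\text{ primitive}\\ \text{of length }n}}
 \phi(\wt\gamma_\omega^{-1}x)=
 \begin{cases}
  T(p)\phi(x),&n=1,\\
  (T(p)^2-d_p)\phi(x),&n=2.
 \end{cases}
\end{equation}

\section{Pre-trace inequality and amplification}

Fix a compact subset of $G$ whose image contains $\Omega$, and let $g$ belong to
it. From now on implied constants may depend on $\Omega$, but not on $g$ or $F$.

\subsection{The pre-trace inequality}
With $\kappa$ and $f$ as in Proposition~\ref{kernel}, let
\[
 \Phi(x):=\sum_{\gamma\in\Gamma}\kappa(g^{-1}\gamma x).
\]
This function is compactly supported on $\Gamma\backslash\mc H$. Unfolding gives
$\langle\phi,\Phi\rangle=\int_G\phi(gx)\kappa(x)\,dx$ for continuous $\phi$ on
$\Gamma\backslash\mc H$. In particular,
$\langle F,\Phi\rangle=\wt\kappa(\mu)F(g)$ by \eqref{mean}. If $U$ is a bounded
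self-adjoint operator with $UF=F$, then
$\langle F,\Phi\rangle=\langle F,U\Phi\rangle$, and the Cauchy--Schwarz
inequality shows that
\begin{equation}\label{pretrace}
 |F(g)|^2\leq4\langle U^2\Phi,\Phi\rangle.
\end{equation}
To expand the right hand side we note that, for a walk $\omega$,
\begin{equation}\label{unfold}
 \int_G\Phi(\wt\gamma_\omega^{-1}gx)\kappa(x)\,dx
 =\sum_{\gamma\in\gamma_\omega\Gamma}f(g^{-1}\wt\gamma g)=:I(\Lambda_\omega),
\end{equation}
because $\kappa$ and $f$ are invariant under inversion. The sum has $O(1)$
non-zero terms. Indeed, if $\gamma$ and $\gamma\sigma$ both contribute, then
$\sigma\in\Gamma$ lies in a compact set that depends only on $\Omega$.

\subsection{Construction of the amplifier}
For a prime $p$ define
\[
 (U_p,n_p):=
 \begin{cases}
  \bigl(T(p)/\lambda(p),\,1\bigr)&\text{if }\lambda(p)^2\geq d_p/2,\\[2pt]
  \bigl((T(p)^2-d_p)/(\lambda(p)^2-d_p),\,2\bigr)&\text{otherwise.}
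 \end{cases}
\]
Then $U_p$ is self-adjoint and $U_pF=F$. By \eqref{primitive}, it is the sum over
the primitive walks of $n_p$ $p$-steps, multiplied by a scalar of size
$O(p^{-3n_p/2})$.

Let $L$ be a large integer and $\mc P$ a non-empty set of primes in $(L,2L]$. For
$p,q\in\mc P$ let $\mc W_{p,q}$ be the set of walks that consist of a primitive
walk of $n_p$ $p$-steps followed by a primitive walk of $n_q$ $q$-steps. We apply
\eqref{pretrace} with $U=|\mc P|^{-1}\sum_{p\in\mc P}U_p$ and evaluate
$\langle U_pU_q\Phi,\Phi\rangle$ by \eqref{unfold}. This gives
\begin{equation}\label{amplified}
 |F(g)|^2\ll\frac1{|\mc P|^2}\sum_{p,q\in\mc P}L^{-3(n_p+n_q)/2}
 \sum_{\omega\in\mc W_{p,q}}|I(\Lambda_\omega)|.
\end{equation}
All lattices here have level at most $(2L)^4$.

\subsection{Proof of Theorem \ref{main}}
Let $R$ be an integral symmetric $4\times4$ matrix. We call a lattice $\Lambda$
of level $m$ \emph{admissible} (for $R$) if $m\mid R(u,v)$ for all
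$u,v\in\Lambda$. An admissible lattice $\gamma\Z^4$ can serve as a new base point
in place of $\Z^4$. Namely,
\begin{equation}\label{base}
 R':=m^{-1}\gamma^\top R\gamma\quad\text{is integral with}\quad\det R'=\det R,
\end{equation}
and $\gamma\Lambda'$ is admissible for $R$ if and only if $\Lambda'$ is
admissible for $R'$.

The next two propositions are proved in Section~\ref{dioph}. The first shows
that, for a suitable $R$, only admissible lattices can make a large contribution
to \eqref{amplified}. The second shows that few walks reach them.

\begin{prop}\label{rational}
There is a constant $c=c(\Omega)>0$ with the following property. For each $g$ and
each $M\in\N$ there is an integral symmetric matrix $R$ with
$0<\det R\ll M^{40}$ such that $\gamma^\top R\gamma=mR$ whenever $m\leq M$,
$\gamma\in S(m)$ and $\|C(g^{-1}\wt\gamma g)\|\leq cM^{-11}$.
\end{prop}

\begin{prop}\label{count}
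Let $R$ be an integral symmetric matrix and $p\nmid2\det R$. The number of walks
of $n$ $p$-steps that end at an admissible lattice is $O_n(p^{3n/2})$, and
$O_n(p^n)$ of them are primitive. The implied constants depend only on $n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $R$ from Proposition~\ref{rational} with $M=(2L)^4$, and let $\mc P$ be the
set of primes in $(L,2L]$ that do not divide $2\det R$. Since
$0<\det R\ll L^{160}$, only $O(1)$ primes are excluded. Hence
$|\mc P|\gg L/\log L$ as soon as $L\geq L_0(\Omega)$.

If $\Lambda_\omega$ is not admissible, then every $\gamma$ in \eqref{unfold} has
$\|C(g^{-1}\wt\gamma g)\|\gg L^{-44}$, and Proposition~\ref{kernel} gives
$I(\Lambda_\omega)\ll\tau^4(\tau L^{-132})^{-1/5}$. As
$|\mc W_{p,q}|\ll L^{3(n_p+n_q)}$ and $n_p+n_q\leq4$, these walks contribute
$O(\tau^4L^6(\tau L^{-132})^{-1/5})$ to \eqref{amplified}.

For the other walks we use $I(\Lambda_\omega)\ll\tau^4$ and count them. If $p=q$,
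their number is $O(L^{3n_p})$ by Proposition~\ref{count} with $n=2n_p$. So the
diagonal terms contribute $O(\tau^4/|\mc P|)$.

If $p\neq q$, let $\Lambda$ be the lattice reached after the $p$-steps. It has
level $p^{n_p}$, and $q^{n_q}\Lambda\subseteq\Lambda_\omega$. Therefore $\Lambda$
is admissible along with $\Lambda_\omega$. We apply the bound for primitive walks
first to the $p$-steps and then, with base point $\Lambda$ as in \eqref{base}, to
the $q$-steps. This leaves $O(L^{n_p+n_q})$ walks. Since $n_p+n_q\geq2$, the
off-diagonal terms contribute $O(\tau^4/L)$.

Altogether,
\[
 |F(g)|^2\ll\tau^4\Bigl(\frac{\log L}{L}+\frac{L^{162/5}}{\tau^{1/5}}\Bigr).
\]
The choice $L=\lceil L_0\tau^{1/167}\rceil$ gives
$|F(g)|^2\ll\tau^{4-1/167}\log(2\tau)$. As $\tau^2=1+\lambda_F$, the theorem
follows with any $\delta<1/668$.
\end{proof}

\section{Diophantine analysis}\label{dioph}

\subsection{Proof of Proposition \ref{rational}}
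The matrix $Q:=(gg^\top)^{-1}$ ranges over a compact set of positive definite
matrices. Let $D:=AM$, where $A=A(\Omega)$ is a large integer. Apply Dirichlet's
approximation theorem to the ten entries of $Q$ on and above the diagonal. It
provides an integer $1\leq s\leq D^{10}$ and an integral symmetric matrix $R$
such that the entries of $R-sQ$ are at most $1/D$ in absolute value. For large
$A$ the matrix $R$ is positive definite, and $\det R\ll D^{40}$.

Let $m\leq M$ and $\gamma\in S(m)$, and suppose that $x:=g^{-1}\wt\gamma g$
satisfies $\|C(x)\|\leq D^{-11}$. Then $\gamma\ll m^{1/2}$ and
$x^\top x=I_4+O(D^{-11})$, so that
\[
 \gamma^\top Q\gamma=m\,g^{-\top}x^\top xg^{-1}=mQ+O(mD^{-11}).
\]
Consequently
\[
 \gamma^\top R\gamma-mR\ll smD^{-11}+mD^{-1}\ll1/A,
\]
with implied constants independent of $A$. The left hand side is integral, so it
vanishes if $A$ is large enough. This proves the proposition with $c=A^{-11}$.
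\qed

\subsection{Proof of Proposition \ref{count}}
Let $\Lambda$ have level $p^n$. By the symplectic elementary divisor theorem
\cite[Kapitel~IV, \S1]{Fr}, there are a basis $e_1,\ldots,e_4$ of $\Z^4$ with
$(J(e_i,e_j))_{i,j}=J$ and unique integers $0\leq a\leq b\leq n/2$ such that
\begin{equation}\label{type}
 \Lambda=\langle p^ae_1,\ p^be_2,\ p^{n-a}e_3,\ p^{n-b}e_4\rangle.
\end{equation}
We call $(n;a,b)$ the \emph{type} of $\Lambda$. A walk ending at $\Lambda$ is
primitive exactly when $a=0$.

\begin{lemma}\label{walks}
At most $4^np^{2a+b}$ walks end at a given lattice $\Lambda$ of type $(n;a,b)$.
\end{lemma}

\begin{proof}
We use the count that underlies the Satake transform of $T(p)$. With the basis in
\eqref{type}, put $V_1:=\Q e_1$ and $V_2:=\Q e_1+\Q e_2$. Consider a $p$-step
$\Lambda'\supset\Lambda''$, given by a Lagrangian plane
$\ell\subseteq\Lambda'/p\Lambda'$. The images of $\Lambda'\cap V_1$ and
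$\Lambda'\cap V_2$ in $\Lambda'/p\Lambda'$ are a line $E_1$ and a Lagrangian
plane $E_2\supset E_1$, and
\[
 i_j:=[\Lambda'\cap V_j:\Lambda''\cap V_j]=[E_j:E_j\cap\ell]\qquad(j=1,2).
\]
Each line in $E_2$ lies in $p$ further Lagrangian planes, and there are $d_p$
Lagrangian planes in all. This gives the following four possibilities.
\[
 \begin{array}{c|cccc}
  E_2\cap\ell&E_2&E_1&\text{another line}&0\\ \hline
  (i_1,i_2)&(1,1)&(1,p)&(p,p)&(p,p^2)\\
  \text{number of }\ell&1&p&p^2&p^3
 \end{array}
\]
In each column the number of steps is $i_1i_2$. Prescribe a column for each of
the $n$ steps, which can be done in $4^n$ ways. The number of walks following
this pattern is then $\prod i_1\prod i_2$. If one of them ends at $\Lambda$, the
indices multiply to $\prod i_1=p^a$ and $\prod i_2=p^{a+b}$ by \eqref{type}.
\end{proof}

\begin{lemma}\label{lattices}
If $p\nmid2\det R$, then at most $(2p+2)^{n-a-b}$ lattices of type $(n;a,b)$ are
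admissible.
\end{lemma}

\begin{proof}
Modulo $p$ the equation $R(v,v)=0$ defines a smooth quadric surface. Thus $R$
vanishes on no $3$-dimensional subspace of $\F_p^4$, and it vanishes on at most
$2p+2$ planes, namely the members of the two rulings. An admissible lattice of
level $p$ is the preimage of such a plane. This settles the type $(1;0,0)$.

A lattice $\Lambda=\langle e_1,pe_2,p^2e_3,pe_4\rangle$ of type $(2;0,1)$ is
admissible if and only if
\begin{equation}\label{neighbour}
 p^2\mid R(e_1,e_1),\qquad p\mid R(e_1,e_2),\qquad p\mid R(e_1,e_4).
\end{equation}
In this case the linear forms $R(\cdot,e_1)$ and $J(\cdot,e_1)$ have the same
kernel modulo $p$, so $e_1$ is an eigenvector of $J^{-1}R$ over $\F_p$. Every
eigenvector $v$ satisfies $R(v,v)=0$, because $J(v,v)=0$. The eigenspaces
therefore have dimension at most $2$. Their dimensions add up to at most $4$, so
they contain at most $2p+2$ lines.

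As in Kneser's construction of neighbours \cite{Kn}, the line $\F_pe_1$
determines $\Lambda$. Indeed, $\Lambda=\Z e_1+pB$, where
$B:=\{v\in\Z^4\mid R(e_1,v)\equiv0\bmod p\}$ depends only on the line. Suppose
that $e_1'=ue_1+pv$ with $p\nmid u$ also satisfies $p^2\mid R(e_1',e_1')$. Then
$p\mid2uR(e_1,v)$, so $v\in B$ and $\Z e_1'+pB=\Lambda$. This settles the type
$(2;0,1)$.

The general case follows by induction on $n$, simultaneously for all $R$, the
case $n=0$ being trivial. Division by $p^a$ preserves admissibility and turns the
type $(n;a,b)$ into $(n-2a;0,b-a)$, which leaves $n-a-b$ unchanged. So let
$\Lambda$ as in \eqref{type} be admissible with $a=0$ and $n\geq1$, and put
\[
 \Lambda':=
 \begin{cases}
  \langle e_1,e_2,pe_3,pe_4\rangle&\text{if }b=0,\\
  \langle e_1,pe_2,p^2e_3,pe_4\rangle&\text{if }b\geq1.
 \end{cases}
\]
This lattice contains $\Lambda$ and is admissible. For $b=0$ this holds because
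$e_1,e_2\in\Lambda$. For $b\geq1$ the admissibility of $\Lambda$ gives
$p^n\mid R(e_1,e_1)$, $p^{n-b}\mid R(e_1,e_2)$ and $p^b\mid R(e_1,e_4)$, which
implies \eqref{neighbour} since $n\geq2b$. By the two cases already settled,
there are at most $2p+2$ choices for $\Lambda'$. With $\Lambda'$ as base point,
see \eqref{base}, the lattice $\Lambda$ is admissible of type $(n-1;0,0)$ or
$(n-2;0,b-1)$, respectively. In both cases the induction hypothesis leaves at
most $(2p+2)^{n-b-1}$ choices for $\Lambda$.
\end{proof}

By Lemmas~\ref{walks} and~\ref{lattices}, the number of walks that end at an
admissible lattice of type $(n;a,b)$ is
\[
 \ll_n p^{2a+b}\cdot p^{n-a-b}=p^{n+a}.
\]
There are $O_n(1)$ types, we always have $a\leq n/2$, and primitive walks have
$a=0$. This proves Proposition~\ref{count}, and with it Theorem~\ref{main}. \qed

\end{document}
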